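\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\LE}{\mathcal{L}}
\newcommand{\DE}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Square-root cancellation in the sign-imbalance of skew shapes and posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The {\em sign-imbalance} $I$ of a finite poset is the number of its even
  linear extensions minus the number of its odd ones. We ask how large it
  can be compared with the total number $e$ of linear extensions.

  We prove that $I^2\le e$ for every skew partition shape, every graded
  poset, and more generally every poset whose Hasse diagram is bipartite.
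  The exponent is best possible. The proof groups the chess tableaux into
  determinants, each of which equals $0$ or $\pm1$. By a different method
  we show that $|I|\le e^{2/3}$ for all finite posets.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $P$ be a poset whose elements are labelled $1,2,\ldots,n$ in some way.
A {\em linear extension} of $P$ is a word $w=w_1w_2\cdots w_n$ that lists
each element once and puts $x$ before $y$ whenever $x<y$ in $P$. Such a word
is a permutation of the labels, so it has a sign. We write $\LE(P)$ for the
set of linear extensions and put
$$e(P)=\sharp\LE(P),\qquad I_P=\sum_{w\in\LE(P)}\sgn w.$$
The number $I_P$ is the {\em sign-imbalance} of $P$. Relabelling can only
change its sign.

The notion comes from F.~Ruskey's work on Gray codes~\cite{ruskey}. Most of
what is known about it is exact. There are conditions for $I_P$ to vanish,
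due to Ruskey and to R.~Stanley~\cite{stanleysign}, a formula for rectangular
shapes, due to D.~White~\cite{white}, and identities for sums over many
shapes, due to T.~Lam~\cite{lam}, A.~Reifegerste~\cite{reifegerste} and
J.~Sj\"ostrand~\cite{sj1,sj2}. In general $I_P$ is $\#$P-hard to compute
\cite{stachowiak,soukup}, so it is natural to ask for its size: how much
cancellation must there be among the $e(P)$ signs?

The size matters in real algebraic geometry. By results of A.~Eremenko and
A.~Gabrielov~\cite{eg} and of E.~Soprunova and F.~Sottile~\cite{ss}, certain
polynomial systems with $e(P)$ complex solutions always have at least $|I_P|$
real ones. Sottile~\cite{sottile} observes that for Grassmannians, where $P$
is a rectangular shape, the nonzero bounds appear to grow like the square
root of the number of complex solutions.

The closest earlier inequality that we know is by S.~Fomin and
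N.~Lulov~\cite{fl}. They use hook formulas to show that an ordinary shape
$\lambda$ with $n$ cells has $O(n^{1/4})\sqrt{e(\lambda)}$ domino tableaux,
and for even $n$ this also bounds $|I_\lambda|$. Skew shapes have no such
product formulas, and for posets a count of domino tableaux may show no
cancellation at all. If we stack $k$ copies of the $2\times2$ shape in an
ordinal sum, then all the $2^k$ linear extensions are domino tableaux.

At the end of~\cite{sj2} Sj\"ostrand suggested that the {\em chess tableaux}
of~\cite{sj1} should be useful for skew shapes. We will see that they lead to
the inequality $I_P^2\le e(P)$, for all skew shapes and for all other posets
that can be coloured like a chessboard. For arbitrary posets we obtain the
exponent $2/3$ in place of $1/2$. We expect $1/2$ to be the truth there too,
but we have not proved it.

The paper is organized as follows.
\begin{itemize}
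\item Section~\ref{sec:prel} contains definitions and two known involutions.
  In section~\ref{sec:tools} we recall two theorems of Stanley and derive
  the consequences we need.
\item Our results are stated in section~\ref{sec:results}.
\item The proofs occupy sections~\ref{sec:mainproof} and~\ref{sec:allproof}.
\item In section~\ref{sec:spec} we apply the main theorem to tableaux,
  real Wronski maps and computation.
\item Section~\ref{sec:future} describes what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prel}
\noindent
All posets are finite, and subsets carry the induced order. We write $P-x$
for $P\setminus\{x\}$. The empty poset has $e=I=1$. A skew shape
$\lambda/\mu$ is a poset in which $(r,c)\le(r',c')$ if $r\le r'$ and
$c\le c'$. Its linear extensions correspond to its standard tableaux, whose
number is denoted $f_{\lambda/\mu}$. If the cells are labelled in reading
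order, a linear extension is the inverse of the reading word of its tableau.
Hence $I_{\lambda/\mu}$ is the sign-imbalance studied in~\cite{sj2}.

\begin{defi}
  A {\em chess colouring} of $P$ is a partition $P=B\uplus W$ into black and
  white elements such that $x$ and $y$ have different colours whenever $y$
  covers $x$. A {\em chess extension} is a linear extension in which the
  colours alternate.
\end{defi}
\noindent
A chess colouring exists exactly when the Hasse diagram is bipartite. Skew
shapes are coloured by the parity of $r+c$, and graded posets by the parity
of the rank.

The next lemma goes back to~\cite{sj1} for shapes. In this generality it is
Theorem~4 of G.~Bergman~\cite{bergman}.
\begin{lemma}\label{lm:chess}
  If $P$ has a chess colouring, then $I_P$ is the sum of the signs of the
  chess extensions.
\end{lemma}
\begin{proof}
  If two consecutive letters of a linear extension are comparable, the second
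  covers the first. So consecutive letters of the same colour are
  incomparable. Swapping the first such pair reverses the sign and preserves
  the sequence of colours, and is therefore an involution.
\end{proof}

When $n=2m$, a {\em domino extension} is a linear extension
$x_1y_1x_2y_2\cdots x_my_m$ with $x_i<y_i$ for all $i$. Let $\DE(P)$ be the
set of these. The following is standard \cite{ruskey,white,stanleysign}.
\begin{lemma}\label{lm:domino}
  If $n$ is even, then $I_P=\sum_{T\in\DE(P)}\sgn T$.
\end{lemma}
\begin{proof}
  In any other linear extension, swap the first incomparable pair of the form
  $w_{2i-1},w_{2i}$.
\end{proof}

\section{Two theorems of Stanley}\label{sec:tools}
\noindent
For $g\in\R_{\ge0}^P$, let $\|g\|_P$ be the maximum of $\sum_{x\in C}g(x)$
over all chains $C$ in $P$.
\begin{theo}[Stanley~\cite{twoposet}; 1986]\label{th:chainpolytope}
  The chain polytope $\{g\in\R_{\ge0}^P:\|g\|_P\le1\}$ has volume $e(P)/n!$.
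\end{theo}
\begin{theo}[Stanley~\cite{af}; 1981]\label{th:logconcave}
  Fix $x\in P$ and let $N_k$ be the number of linear extensions with $w_k=x$.
  Then $N_k^2\ge N_{k-1}N_{k+1}$ for $1<k<n$.
\end{theo}

We need one consequence of each. The first inequality also follows by
iterating the antichain inequality of \cite{ehs,sidorenko}. The second is of
the kind studied by S.~H.~Chan and I.~Pak~\cite{chanpak}.

\begin{lemma}\label{lm:product}
  For any partition $P=B\uplus W$ we have $e(B)\,e(W)\le e(P)$. The
  inequality is strict if some $x\in B$ is incomparable to some $y\in W$.
\end{lemma}
\begin{proof}
  By Theorem~\ref{th:chainpolytope} the set $\{\|g\|_P\le t\}$ has volume
  $e(P)t^n/n!$, so
  $$e(P)=\int_{\R_{\ge0}^P}\exp(-\|g\|_P)\,dg,$$
  and likewise for $B$ and $W$. A chain of $P$ splits into a chain of $B$ and
  a chain of $W$, so $\|g\|_P\le\|g|_B\|_B+\|g|_W\|_W$. Integration gives the
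  inequality. At the indicator function of an incomparable pair $\{x,y\}$ as
  in the statement, the two sides of the last inequality are $1$ and $2$. It
  is then strict on a set of positive measure.
\end{proof}

For a minimal element $x$, let $Y_x$ be the set of all $y$ such that $x$ is
the only element below $y$, and put
$$D_x=\sum_{y\in Y_x}e(P-x-y).$$
Thus $D_x$ counts the linear extensions with $w_1=x$ and $w_1<w_2$.
\begin{lemma}\label{lm:sqrt}
  If $n\ge2$, then $\sum_x\sqrt{D_x}\le\sqrt{e(P)}$, where $x$ runs over the
  minimal elements of $P$.
\end{lemma}
\begin{proof}
  Fix a minimal $x$ and define $N_k$ as in Theorem~\ref{th:logconcave}.
  Moving $x$ one step to the left shows that $N_1\ge N_2\ge\cdots\ge N_n$ and
  that $D_x=N_1-N_2$. Put $q=N_2/N_1\le1$. The sequence is decreasing and
  log-concave, so $N_k\le N_1q^{k-1}$. Therefore
  $$D_x\,e(P)\le N_1^2(1-q)(1+q+\cdots+q^{n-1})\le N_1^2=e(P-x)^2.$$
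  Now take square roots and use $\sum_xe(P-x)=e(P)$.
\end{proof}

\section{Our results}\label{sec:results}
\noindent
The main theorem says that once the relative order of the black elements has
been fixed, the chess extensions cancel down to at most one term.
\begin{theo}\label{th:main}
  Let $P=B\uplus W$ be a chess colouring. There is a function
  $\delta:\LE(B)\to\{-1,0,1\}$, given by an explicit determinant, such that
  $$I_P=\sum_{u\in\LE(B)}\delta(u).$$
  Consequently $|I_P|\le\min\{e(B),e(W)\}$ and
  $$I_P^2\le e(P).$$
  Equality holds in the last inequality only if $P$ is a chain.
\end{theo}

\noindent
{\bf Remark.}
The bounds are close to the truth already for hooks. In the shape
$\lambda=(2a+1,1^{2b})$ the corner comes first and is followed by two
unrelated chains of sizes $2a$ and $2b$. Lemma~\ref{lm:domino}, applied to
these two chains, gives
$$|I_\lambda|=e(B)=e(W)=\binom{a+b}{a},\qquad f_\lambda=\binom{2a+2b}{2a}.$$
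With $a=k-1$ and $b=1$ we get $|I_\lambda|=k$ and $f_\lambda=2k^2-k$. So the
exponent in Theorem~\ref{th:main} cannot be improved, and for every nonzero
value of the sign-imbalance the lower bound on $e(P)$ is within a factor $2$
of the best possible.
\vspace{2mm}

Our second theorem needs no hypothesis on the Hasse diagram.
\begin{theo}\label{th:all}
  Let $P$ be any poset with $n$ elements. Then
  \begin{enumerate}
  \item[(a)] $|I_P|\le e(P)^{2/3}$;
  \item[(b)] $|I_P|\le2^{n/4}\sqrt{e(P)}$;
  \item[(c)] $|I_P|\le\sqrt{e(P)}$ if $P$ has no antichain of size three.
  \end{enumerate}
\end{theo}
\noindent
By (a), the proportion of even linear extensions differs from $1/2$ by at
most $\frac12e(P)^{-1/3}$, whatever the size and structure of $P$. By (b),
$|I_P|\le e(P)^{1/2+o(1)}$ along any sequence of posets for which $e(P)$
grows faster than exponentially in $n$.

\section{The proof of the main theorem}\label{sec:mainproof}
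\noindent
An {\em interval matrix} is a matrix of zeros and ones in which the ones of
each row are consecutive. We recall a classical fact (see~\cite{fg}).
\begin{lemma}\label{lm:interval}
  A square interval matrix has determinant $0$ or $\pm1$.
\end{lemma}
\begin{proof}
  Working from right to left, subtract from each column the one before it.
  Each row now has at most one entry $1$, at most one entry $-1$, and no
  other nonzero entries. Any square matrix of this kind has determinant $0$
  or $\pm1$. Indeed, if some row has at most one nonzero entry we expand
  along it and use induction, and otherwise every row sums to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  To construct $\delta$ we may assume that $n$ is odd. If it is even, adjoin
  a white element with label $n+1$ that is incomparable to all the others.
  This does not change $B$. The new element can be inserted in any
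  $w\in\LE(P)$ in $n+1$ ways, and the resulting signs alternate and add up to
  $\sgn w$. So the sign-imbalance does not change either.

  Let $n$ be odd. Unless $\sharp B$ and $\sharp W$ differ by one, there are
  no chess extensions and we take $\delta=0$. If they do differ by one, the
  larger class occupies the odd positions of every chess extension. In
  particular the white positions $p_1<\cdots<p_r$ are the same in all chess
  extensions. Write $W=\{z_1,\ldots,z_r\}$.

  Fix $u\in\LE(B)$ and write it, from left to right, in the black positions.
  Let $p(x)$ be the position given to $x\in B$. Define an $r\times r$ matrix
  $M_u$ by
  $$M_u(i,k)=\begin{cases}
    1&\text{if $p(x)<p_k$ for all black $x<z_i$}\\
     &\quad\text{and $p(x)>p_k$ for all black $x>z_i$,}\\
    0&\text{otherwise.}
  \end{cases}$$
  For fixed $i$ these conditions are lower and upper bounds on $p_k$, so
  $M_u$ is an interval matrix.

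  For $\sigma\in S_r$, let $w(u,\sigma)$ be the word obtained by putting
  $z_i$ in position $p_{\sigma(i)}$ for each $i$. A word is a linear
  extension if and only if it respects all covering relations, and each of
  these joins a black and a white element. Hence $w(u,\sigma)\in\LE(P)$ if
  and only if $\prod_iM_u(i,\sigma(i))=1$. Moreover
  $\sgn w(u,\sigma)=\sgn\sigma\cdot\sgn w(u,\mathrm{id})$. So the signs of
  the chess extensions with black subword $u$ add up to
  $$\delta(u):=\sgn w(u,\mathrm{id})\cdot\det M_u,$$
  which is $0$ or $\pm1$ by Lemma~\ref{lm:interval}. The black subword of
  every chess extension lies in $\LE(B)$, so Lemma~\ref{lm:chess} gives
  $I_P=\sum_u\delta(u)$.

  Return to the original poset, with $n$ of either parity. We have shown that
  $|I_P|\le e(B)$. Exchanging the names of the colours gives $|I_P|\le e(W)$.
  By Lemma~\ref{lm:product},
  $$I_P^2\le e(B)\,e(W)\le e(P).$$

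  Finally suppose that $I_P^2=e(P)$ and that $x,y\in P$ are incomparable. By
  Lemma~\ref{lm:product} every black element is comparable to every white
  one, so $x$ and $y$ have the same colour, say black. No white element lies
  between them, so each white element is below both or above both. Since all
  covering relations join different colours, it follows that $x$ and $y$ have
  the same elements below them and the same elements above them. Exchanging
  $x$ and $y$ is then a sign-reversing involution on $\LE(P)$. Thus $I_P=0$,
  a contradiction.
\end{proof}

\noindent
{\bf Example.}
Label the shape $(3,2)$ with $1,2,3$ in the first row and $4,5$ in the
second. Take $B=\{1,3,5\}$ and $(z_1,z_2)=(2,4)$. The white positions are $2$
and $4$, we have $\LE(B)=\{135,153\}$, and
$$M_{135}=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
  M_{153}=\begin{pmatrix}1&0\\1&0\end{pmatrix}.$$
So $I_{(3,2)}=1+0=1$. Indeed, three of the five standard tableaux are even.

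\section{The proof of Theorem~\ref{th:all}}\label{sec:allproof}
\noindent
Without a colouring we turn to domino extensions. We give each of them a
weight that measures how much choice there was in completing its dominoes.
Lemma~\ref{lm:sqrt} will limit the extensions of small weight. Those of large
weight will be limited by a second round of cancellation, in which the letters
are paired the other way.

Until the proof of the theorem itself, let $n=2m\ge2$. For
$T=x_1y_1\cdots x_my_m\in\DE(P)$, let $Y_i(T)$ be the set of all $z\in P$
such that $x_i$ is the last letter of $T$ that is below $z$. These sets are
pairwise disjoint, and $y_i\in Y_i(T)$. The weight of $T$ is
$$F(T)=\prod_{i=1}^m\sharp Y_i(T).$$

\begin{lemma}\label{lm:weighted}
  $\displaystyle\sum_{T\in\DE(P)}F(T)^{-1/2}\le\sqrt{e(P)}$.
\end{lemma}
\begin{proof}
  We use induction on $m$, starting from the empty poset, where both sides
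  are $1$. A domino extension $T$ consists of a minimal element $x$, an
  element $y\in Y_x$, and a domino extension $T'$ of $P-x-y$. Here
  $Y_1(T)=Y_x$ and $Y_{i+1}(T)=Y_i(T')$, so $F(T)=\sharp Y_x\cdot F(T')$. By
  induction and the Cauchy--Schwarz inequality, our sum is at most
  $$\sum_x\sum_{y\in Y_x}\sqrt{\frac{e(P-x-y)}{\sharp Y_x}}
    \le\sum_x\sqrt{D_x}.$$
  Now apply Lemma~\ref{lm:sqrt}.
\end{proof}

The {\em frame} of a linear extension $w$ is the sequence
$K=(A_0,A_1,\ldots,A_m)$ of unordered blocks
$$\{w_1\},\ \{w_2,w_3\},\ \{w_4,w_5\},\ \ldots,\
  \{w_{n-2},w_{n-1}\},\ \{w_n\}.$$
An index $i$ is {\em free} if $A_i$ consists of two incomparable elements. It
is {\em crossed} if $i-1$ and $i$ are both free and we can write
$A_{i-1}=\{a,a'\}$ and $A_i=\{b,b'\}$ so that $a<b$ and $a'<b'$ are the only
relations among these four elements. Let $j(K)$ and $s(K)$ be the numbers of
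free and of crossed indices.

The linear extensions with frame $K$ are obtained by ordering each free block
in either way. Hence
\begin{equation}\label{eq:frames}
  \sum_K2^{j(K)}=e(P),
\end{equation}
where $K$ runs over all frames that occur. Let $c(K)$ be the sum of the signs
of the {\em domino} extensions with frame $K$.

\begin{lemma}\label{lm:cancel}
  $|c(K)|\le2^{s(K)}$.
\end{lemma}
\begin{proof}
  Fix one linear extension with frame $K$. It gives a reference order on each
  block. An extension with frame $K$ is a domino extension if and only if the
  last letter of $A_{h-1}$ is below the first letter of $A_h$ for
  $1\le h\le m$.

  For $0\le i\le m$, consider all ways to reverse some of the free blocks
  among $A_0,\ldots,A_i$ so that this condition holds for all $h\le i$. Count
  each way with the sign $(-1)^t$, where $t$ blocks are reversed. For
  $X\subseteq A_i$, let $v_i(X)$ be the signed number of ways in which the
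  last letter of $A_i$ belongs to $X$. Then $v_i$ is additive in $X$. Put
  $$\nu_i=\max_{X\subseteq A_i}|v_i(X)|,$$
  so that $\nu_0=1$ and $\nu_m=|c(K)|$.

  Let $i\ge1$, and for $b\in A_i$ put $X_b=\{a\in A_{i-1}:a<b\}$.
  \begin{itemize}
  \item If $i$ is not free, let $b$ be the first letter of $A_i$. Every value
    of $v_i$ is $0$ or $v_{i-1}(X_b)$, so $\nu_i\le\nu_{i-1}$.
  \item If $i$ is free, with reference order $bb'$, then
    \begin{gather*}
      v_i(\{b'\})=v_{i-1}(X_b),\qquad v_i(\{b\})=-v_{i-1}(X_{b'}),\\
      v_i(A_i)=v_{i-1}(X_b)-v_{i-1}(X_{b'}).
    \end{gather*}
    So $\nu_i\le2\nu_{i-1}$. If one of $X_b,X_{b'}$ contains the other, then
    $v_i(A_i)$ is, up to sign, the value of $v_{i-1}$ on their difference,
    and so $\nu_i\le\nu_{i-1}$.
  \end{itemize}
  In the remaining case $X_b=\{a\}$ and $X_{b'}=\{a'\}$ with $a\ne a'$. Here
  $a$ and $a'$ are incomparable, since $a<a'$ would give $a<b'$, and $a'<a$
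  would give $a'<b$. Thus $i$ is crossed. So $\nu_i$ can increase only at a
  crossed index, and there by at most a factor $2$.
\end{proof}

The crossed indices, where cancellation may fail, contribute nothing to the
weight.
\begin{lemma}\label{lm:weight}
  If $T\in\DE(P)$ has frame $K$, then $F(T)\le2^{j(K)-s(K)}$.
\end{lemma}
\begin{proof}
  Write $T=x_1y_1\cdots x_my_m$, so that $A_k=\{y_k,x_{k+1}\}$ for
  $1\le k<m$. Let $z\in Y_i(T)$ with $z\ne y_i$. The letter just before $z$
  in $T$ comes after $x_i$, so it is not below $z$. Therefore $z$ is not the
  upper element of a domino, and $z=x_{k+1}$ for some free index $k$.

  Suppose that $k$ is crossed. One of the two relations between
  $A_{k-1}=\{y_{k-1},x_k\}$ and $A_k=\{y_k,z\}$ is $x_k<y_k$. So the other is
  $y_{k-1}<z$, and neither $x_k$ nor $y_k$ is below $z$. The last letter below
  $z$ is then $y_{k-1}$, whereas it should be $x_i$. Hence $k$ is not crossed.

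  Different elements $z$ give different indices $k$, and the sets $Y_i(T)$
  are disjoint. It follows that
  $$\sum_{i=1}^m\bigl(\sharp Y_i(T)-1\bigr)\le j(K)-s(K).$$
  Since $r\le2^{r-1}$ for every positive integer $r$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
  We may assume $n\ge1$. For (a) and (b), adjoin a greatest element if $n$ is
  odd. This changes neither $e(P)$ nor $|I_P|$, and the poset now has $2m$
  elements, where $m=\lceil n/2\rceil$.

  (a) Put $\varphi(K)=2^{j(K)-s(K)}$. There are at least $|c(K)|$ domino
  extensions with frame $K$, so Lemmas~\ref{lm:weight} and~\ref{lm:weighted}
  give
  \begin{equation}\label{eq:low}
    \sum_K|c(K)|\,\varphi(K)^{-1/2}\le e(P)^{1/2}.
  \end{equation}
  Lemma~\ref{lm:cancel} and~\eqref{eq:frames} give
  $$\sum_K|c(K)|\,\varphi(K)\le e(P).$$
  By Lemma~\ref{lm:domino} and H\"older's inequality,
  \begin{align*}
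    |I_P|\le\sum_K|c(K)|
    &\le\Bigl(\sum_K|c(K)|\,\varphi(K)^{-1/2}\Bigr)^{2/3}
        \Bigl(\sum_K|c(K)|\,\varphi(K)\Bigr)^{1/3}\\
    &\le e(P)^{1/3}\,e(P)^{1/3}.
  \end{align*}

  (b) We have $\varphi(K)\le2^{m-1}\le2^{n/2}$ for all $K$. Insert this
  in~\eqref{eq:low}.

  (c) We use induction on $n$, the cases $n\le1$ being trivial. The linear
  extensions that begin with two incomparable elements cancel in pairs. So
  $I_P=\sum_xS_x$, where $x$ runs over the minimal elements and $S_x$ is the
  signed number of linear extensions with $w_1=x$ and $w_2\in Y_x$. The set
  $Y_x$ consists of minimal elements of $P-x$, and there are at most two of
  those.
  \begin{itemize}
  \item If $Y_x$ is empty, then $S_x=D_x=0$.
  \item If $Y_x=\{y\}$, then $S_x=\pm I_{P-x-y}$ and $D_x=e(P-x-y)$.
  \item If $\sharp Y_x=2$, then $Y_x$ contains every minimal element of
    $P-x$, so $S_x=\pm I_{P-x}$ and $D_x=e(P-x)$.
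  \end{itemize}
  In each case $|S_x|\le\sqrt{D_x}$ by induction, and Lemma~\ref{lm:sqrt}
  completes the proof.
\end{proof}

\section{Specialisations of Theorem~\ref{th:main}}\label{sec:spec}
\noindent
We begin with shapes.
\begin{coro}\label{co:skew}
  Every skew shape satisfies $I_{\lambda/\mu}^2\le f_{\lambda/\mu}$, with
  equality only if $f_{\lambda/\mu}=1$.
\end{coro}
\noindent
This bounds each term in the signed sums of squares evaluated
in~\cite{sj2}. For instance, next to the identity
$\sum_{\lambda\vdash n}\pm I_\lambda^2=0$ of \cite{reifegerste,sj1} we can now
put the fact that $\sum_{\lambda\vdash n}I_\lambda^2$ is at most
$\sum_{\lambda\vdash n}f_\lambda$, the number of involutions in $S_n$.

Next we consider the Wronski projections of Soprunova and Sottile~\cite{ss}.
Such a projection is defined on the Richardson variety of a skew shape $P$,
and on the toric variety of the order polytope of a poset $P$. In the toric
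case they assume that the lengths of all maximal chains of $P$ have the same
parity. In both cases the complex degree is $e(P)$, and they show that the
characteristic (the topological degree on an oriented double cover of the
real points) is $|I_P|$.
\begin{coro}
  For each of these Wronski projections, the characteristic is at most the
  square root of the complex degree.
\end{coro}
\begin{proof}
  For skew shapes this is Corollary~\ref{co:skew}. In the toric case, the
  lengths of all saturated chains from a minimal element to a given $x$ have
  the same parity, since they can be completed to maximal chains in the same
  way. This parity is a chess colouring.
\end{proof}
\noindent
So the square-root behaviour that Sottile observed for Grassmannians is the
most that these topological lower bounds can ever give.

Finally, sampling random linear extensions of $P$ estimates $I_P$ only to
within $\varepsilon\,e(P)$ in time polynomial in $n$ and $1/\varepsilon$. The
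determinants do much better.
\begin{coro}
  Given a poset $P$ with bipartite Hasse diagram and $0<\varepsilon<1$, a
  randomized algorithm can estimate $I_P$ to within
  $\varepsilon\sqrt{e(P)}$, with probability at least $3/4$, in time
  polynomial in $n$ and $1/\varepsilon$.
\end{coro}
\begin{proof}
  Linear extensions can be counted approximately and sampled almost uniformly
  in polynomial time \cite{dfk,bd}. Put $\eta=\varepsilon/10$. Estimate $e(B)$
  and $e(W)$ with relative error at most $\eta$, and name the colours so that
  $B$ has the smaller estimate. Then $e(B)\le2\sqrt{e(P)}$ by
  Lemma~\ref{lm:product}. With $O(\eta^{-2})$ samples from $\LE(B)$, estimate
  the mean of $\delta$ to within $\eta$. The product of this estimate and the
  estimate of $e(B)$ differs from $I_P$ by at most
  $2\eta\,e(B)\le\varepsilon\sqrt{e(P)}$. Each of the three estimates can be
  made to fail with probability at most $1/12$.
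\end{proof}

\section{Future research}\label{sec:future}
\noindent
The least exponent $\gamma$ such that $|I_P|\le e(P)^\gamma$ for all posets
lies between $1/2$ and $2/3$. We believe that it is $1/2$, and that the hooks
in section~\ref{sec:results} are extremal.
\begin{conj}
  Every poset with $|I_P|=k$ has at least $2k^2-k$ linear extensions.
\end{conj}
\noindent
Equivalently, the more common of the two signs should occur at least $I_P^2$
times. The factor $2$ is open even for skew shapes. A counterexample to the
weaker inequality $I_P^2\le e(P)$ would need both an antichain of size three
and an odd cycle in its Hasse diagram. Since $e$ and $|I|$ are multiplicative
under ordinal sums, that weaker inequality would follow if the factor
$2^{n/4}$ in Theorem~\ref{th:all}(b) could be replaced by any subexponential
function of $n$.

In the other direction, Theorem~\ref{th:main} writes $I_{\lambda/\mu}$ as a
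sum of at most $\sqrt{f_{\lambda/\mu}}$ terms equal to $0$ or $\pm1$. It would
be interesting to know for which shapes all the nonzero terms have the same
sign. For such shapes the formula counts the sign-imbalance without
cancellation.

\end{document}
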